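\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\dnw}{{\downarrow}}
\newcommand{\upw}{{\uparrow}}
\newcommand{\tr}{\vartriangleleft}
\newcommand{\utr}{\trianglelefteq}
\newcommand{\es}{\varnothing}
\newcommand{\eps}{\varepsilon}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{#1\mid#2\}}
\newcommand{\seq}[1]{\langle#1\rangle}
\newcommand{\SUB}{\mathbf{SUB}}
\newcommand{\Co}{\mathbf{Co}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\DD}{\mathbin{D}}
\newcommand{\St}{\textup{(S)}}
\newcommand{\Ud}{\textup{(U)}}
\newcommand{\Bo}{\textup{(B)}}
\DeclareMathOperator{\J}{J}
\DeclareMathOperator{\Ult}{Ult}
\DeclareMathOperator{\Pow}{Pow}
\renewcommand{\theenumi}{\roman{enumi}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
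\newtheorem{example}[lemma]{Example}
\newcommand{\name}{}
\newtheorem*{stat}{\name}
\newenvironment{all}[1]{\renewcommand{\name}{#1}\begin{stat}}{\end{stat}}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}

\begin{document}

\title[Optimal representations by order-convex sets]
{Optimal representations of lattices\\ by order-convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Co(P)$ be the lattice of order-convex subsets of a poset~$P$.
Semenova and Wehrung proved that the lattices embeddable into some
$\Co(P)$ form a variety $\SUB$, and that $2n^2-5n+4$ points suffice to
represent a finite member of $\SUB$ with $n$ join-irreducible elements.
We replace this estimate by the exact value.

\begin{all}{Theorem}
Every finite lattice in $\SUB$ with $n\geq1$ join-irreducible elements
has a bound-preserving embedding into some $\Co(P)$ with
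$|P|\leq\xi(n)$, where
\[
\xi(n)=n\ \text{ for }n\leq4,\qquad\xi(5)=6,\qquad
\xi(n)=2n\ \text{ for }n\geq6.
\]
This bound is attained for every $n$.
\end{all}

For each such lattice, a smallest representing poset can be found inside
a canonical poset with $2n$ elements. We also prove that $\SUB$ is
generated as a quasivariety by its finite members, that its universal
theory is decidable, and that the representation can be given by a
functor, though not by an idempotent one.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

A subset of a poset $\seq{P,\utr}$ is \emph{order-convex}, or simply
\emph{convex}, if it contains every point lying between two of its
points. Ordered by inclusion, the convex subsets make up a lattice
$\Co(P)$. G.~Birkhoff and M.\,K.~Bennett \cite{BB} described these
lattices up to isomorphism. Their sublattices were described by
M.~Semenova and F.~Wehrung \cite[Theorem~6.7]{SW1}: a lattice $L$ embeds
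into some $\Co(P)$ exactly when it belongs to the variety $\SUB$ defined
by three identities \St, \Ud, and \Bo. If $L$ is finite with $n$
join-irreducible elements, their theorem provides such a $P$ with at most
$2n^2-5n+4$ points. At least $n$ points are always needed, and they asked
where the truth lies.

\begin{all}{Problem 5 of \cite{SW1}}
Let $\xi(n)$ be the number of points needed, in the worst case, to
represent a finite member of $\SUB$ with $n$ join-irreducible elements.
What is the value of $\xi(n)$? Is its growth linear?
\end{all}

Subsequent work has dealt with special classes of posets: posets of
bounded length \cite{SW2}, chains \cite{SW3}, and trees \cite{SZ}. Small
representations are known in some of these cases. For instance, a finite
subdirectly irreducible lattice that is representable over a poset of
length at most $2$ has an atom-preserving representation
\cite[Theorem~3.7]{SW2}. For $\SUB$ itself, the inequalities
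$n\leq\xi(n)\leq2n^2-5n+4$ are, to our knowledge, the best in the
literature.

Our main result, Theorem~\ref{T:Main}, computes $\xi(n)$ for all $n$. Its
values are
\[
1,\ 2,\ 3,\ 4,\ 6,\ 12,\ 14,\ 16,\ 18,\ \dots,
\]
with $\xi(n)=2n$ from $n=6$ on.

The poset of \cite{SW1} has two points for each pair in the
join-dependency relation, which accounts for its quadratic size. Its
ordering is defined as a transitive closure, so convexity has to be
checked along paths of arbitrary length. We use pairs of ideals instead.
For a join-irreducible element $p$, the set of elements not above $p$ is
the union of two ideals, the \emph{sides} of $p$. Listing the sides in
either order gives two points, and points are compared by inclusion of
their sides. Convexity is then automatic, and preservation of joins
reduces to one application of~\St. The sides extend the Udav-Bond
partition of \cite[Proposition~5.1]{SW1}, and the idea of transferring an
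orientation by means of \St\ comes from \cite[Section~5.2]{SW1}.

This construction occupies Sections~\ref{S:Sides} and~\ref{S:Poset}. It
gives a new proof of the representation theorem for arbitrary lattices,
and it determines the least size of a representing poset for each
individual finite lattice (Theorem~\ref{T:Opt}). The lower bounds are
proved in Section~\ref{S:Mirrors}, by extending
\cite[Example~8.2]{SW1}, and the small values of $n$ are treated in
Section~\ref{S:Exact}.

Five problems are listed in \cite{SW1}, the third of which was solved in
\cite{SW3}. We also answer the remaining ones. A finite version of our
ordering yields positive answers to Problems~1 and~2, on the quasivariety
generated by the finite members of $\SUB$ and on the universal theory
(Section~\ref{S:FEP}). Problem~4, on functorial representations, is the
subject of Section~\ref{S:Functor}. Some further questions are collected
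at the end.

\section{Basic concepts}\label{S:Basic}

For a subset $X$ of a poset $P$, let $\dnw X$ and $\upw X$ be the lower
and the upper subset generated by $X$. Thus $X$ is convex if{f}
$X=\dnw X\cap\upw X$. Meets in $\Co(P)$ are intersections, and for
$X,Y\in\Co(P)$ we have
\begin{gather}
X\vee Y=\dnw(X\cup Y)\cap\upw(X\cup Y),\label{Eq:Join}\\
\dnw(X\vee Y)=\dnw X\cup\dnw Y,\qquad
\upw(X\vee Y)=\upw X\cup\upw Y.\label{Eq:UpDown}
\end{gather}
A point of $X\vee Y$ outside $X\cup Y$ lies strictly between a point of
$X$ and a point of~$Y$. The next lemma shows that preserving the bounds
never requires additional points.

\begin{lemma}\label{L:Bounds}
If a bounded lattice $L$ embeds into $\Co(T)$, then it has a
$\seq{0,1}$-embedding into $\Co(T')$ for some $T'\subseteq T$.
\end{lemma}

\begin{proof}
Given an embedding $\psi$, put $T'=\psi(1)\setminus\psi(0)$. The map
$a\mapsto\psi(a)\setminus\psi(0)$ from $L$ to $\Co(T')$ is one-to-one and
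preserves meets and bounds. A point of $\psi(a\vee b)$ outside
$\psi(a)\cup\psi(b)$ lies between some $u\in\psi(a)$ and $v\in\psi(b)$.
By convexity, $u\notin\psi(b)$ and $v\notin\psi(a)$, so $u,v\in T'$.
Hence joins are preserved as well.
\end{proof}

An \emph{ideal} of a lattice $L$ is a lower subset closed under binary
joins; \emph{the empty set counts as an ideal}. For ideals $H$, $I$, $K$,
\begin{equation}\label{Eq:Union}
H\subseteq I\cup K\quad\text{implies}\quad
H\subseteq I\ \text{ or }\ H\subseteq K,
\end{equation}
since $a\in H\setminus I$ and $b\in H\setminus K$ would give
$a\vee b\in H\setminus(I\cup K)$.

Let $\J(L)$ be the set of (nonzero) join-irreducible elements of $L$. For
$p\in\J(L)$ and $a\in L$, put
\[
N_p=\setm{c\in L}{p\nleq c},\qquad N_p(a)=\setm{c\in L}{p\nleq c\vee a}.
\]
An inequality $p\leq a\vee b$ with $a,b\in N_p$ is a \emph{nontrivial
join-cover}. It is \emph{minimal} if it fails whenever $a$ or $b$ is
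replaced by a smaller element. An element of $\J(L)$ is \emph{prime} if
it has no nontrivial join-cover, and \emph{nonprime} otherwise.

The identities of \cite{SW1} that define $\SUB$ are the following, where
$b'$ stands for $b\wedge(b_0\vee b_1)$ and $x'$ for
$x\wedge(a_0\vee a_1)\wedge(b_0\vee b_1)$:
\begin{gather*}
a\wedge(b'\vee c)=(a\wedge b')\vee\bigvee_{i<2}
\Bigl(a\wedge(b_i\vee c)\wedge\bigl((b'\wedge(a\vee b_i))\vee c\bigr)\Bigr),
\tag{S}\\
\begin{aligned}
&x\wedge(x_0\vee x_1)\wedge(x_1\vee x_2)\wedge(x_0\vee x_2)\\
&\quad=(x\wedge x_0\wedge(x_1\vee x_2))\vee(x\wedge x_1\wedge(x_0\vee x_2))
\vee(x\wedge x_2\wedge(x_0\vee x_1)),
\end{aligned}\tag{U}\\
x'=\bigvee_{i<2}\Bigl((x'\wedge a_i)\vee(x'\wedge b_i)\vee
\bigl(x'\wedge(a_0\vee b_i)\wedge(a_1\vee b_{1-i})\bigr)\Bigr).\tag{B}
\end{gather*}
They hold in every $\Co(P)$ \cite[Lemmas~4.1, 4.5, 4.7]{SW1}. By
\cite[Lemmas~4.2, 4.3]{SW1}, every member of $\SUB$ satisfies
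\begin{equation}\label{Eq:2D}
x\wedge(a\vee b\vee c)=
(x\wedge(a\vee b))\vee(x\wedge(a\vee c))\vee(x\wedge(b\vee c))
\end{equation}
and is \emph{join-semidistributive}: $a\vee b=a\vee c$ implies
$a\vee b=a\vee(b\wedge c)$. We shall use the identities through the
following variant of their join-irreducible interpretations in
\cite[Sections~3 and~4]{SW1}.

\begin{lemma}\label{L:Ident}
Let $L\in\SUB$ and $p\in\J(L)$.
\begin{enumerate}
\item If $p\leq a\vee b\vee c$, then $p$ lies below the join of two of
$a$, $b$, $c$.
\item There are no $x_0,x_1,x_2\in N_p$ such that $p\leq x_i\vee x_j$
whenever $i\neq j$.
\item If $p\leq a_0\vee a_1$ and $p\leq b_0\vee b_1$ are nontrivial
join-covers, then $p\leq a_0\vee b_i$ for some $i<2$.
\item If $p\leq q\vee r$ is a minimal nontrivial join-cover and
$q\leq b_0\vee b_1$, then there is $i<2$ such that $p\leq b_i\vee r$ and
$q\leq p\vee b_i$.
\end{enumerate}
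\end{lemma}

\begin{proof}
Substitute $x=p$ in \eqref{Eq:2D}, \Ud, and \Bo, respectively, and $a=p$,
$b=q$, $c=r$ in \St. Each time the left side equals $p$, so $p$ equals
one of the joinands on the right. This gives (i)--(iii). In (iv), as
$p\nleq q$, it gives an $i$ with $p\leq b_i\vee r$ and
$p\leq(q\wedge(p\vee b_i))\vee r$. Minimality then yields
$q\leq p\vee b_i$.
\end{proof}

The next lemma, which applies to finite lattices in particular, is
contained in \cite[Section~2 and Lemma~3.2]{SW1}.

\begin{lemma}\label{L:Covers}
Let $L\in\SUB$ be dually algebraic. Then every element of $L$ is a join
of elements of $\J(L)$. For every nontrivial join-cover $p\leq a\vee b$
of an element $p\in\J(L)$, there is a minimal one $p\leq q\vee r$ with
$q\leq a$ and $r\leq b$. In every minimal nontrivial join-cover
$p\leq q\vee r$, both $q$ and $r$ belong to $\J(L)$.
\end{lemma}

In such a lattice we write $p\DD q$ if $p\leq q\vee r$ is a minimal
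nontrivial join-cover for some $r$. By \cite[Corollary~3.4]{SW1}, this is
the usual join-dependency relation.

\section{The two sides of a join-irreducible element}\label{S:Sides}

In this section, $L$ is a dually algebraic lattice in $\SUB$.

\begin{proposition}\label{P:Sides}
Let $p\in\J(L)$ and let $p\leq a\vee b$ be a nontrivial join-cover. Then
$N_p(a)$ and $N_p(b)$ are ideals with union $N_p$, and
\[
a\in N_p(a)\setminus N_p(b),\qquad b\in N_p(b)\setminus N_p(a).
\]
They are exactly the maximal ones among the ideals contained in $N_p$. In
particular, the set $\set{N_p(a),N_p(b)}$ depends only on $p$.
\end{proposition}

\begin{proof}
Both sets are lower subsets of $L$ contained in $N_p$, and the displayed
relations are clear. An element $c\in N_p$ outside both sets would
contradict Lemma~\ref{L:Ident}(ii) for $a$, $b$, $c$. So their union is
$N_p$.

Let $c,d\in N_p(a)$, and suppose that $p\leq c\vee d\vee a$. By
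Lemma~\ref{L:Ident}(i), $p\leq c\vee d$. Lemma~\ref{L:Ident}(iii),
applied to $p\leq a\vee b$ and $p\leq c\vee d$, now gives $p\leq a\vee c$
or $p\leq a\vee d$, a contradiction. Hence $N_p(a)$ is an ideal, and so
is $N_p(b)$. These two ideals are incomparable, and by \eqref{Eq:Union}
every ideal contained in $N_p$ is contained in one of them.
\end{proof}

\begin{definition}\label{D:Orient}
The \emph{sides} of a nonprime $p\in\J(L)$ are the two ideals of
Proposition~\ref{P:Sides}. The \emph{sides} of a prime $p$ are the ideals
$N_p$ and $\es$. An \emph{orientation} of $p$ is a pair
$x=\seq{I_x,K_x}$ that lists the two sides of $p$. We then put $e(x)=p$
and $\sigma x=\seq{K_x,I_x}$. For prime $p$, we put $p^+=\seq{N_p,\es}$
and $p^-=\seq{\es,N_p}$.

The set of all orientations of all elements of $\J(L)$ is denoted by
$P(L)$. It is partially ordered by
\begin{equation}\label{Eq:Order}
x\utr y\quad\text{if{f}}\quad I_x\subseteq I_y\ \text{ and }\
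K_x\supseteq K_y.
\end{equation}
\end{definition}

The map $e$ is well defined, because $e(x)$ is the least element of $L$
outside $I_x\cup K_x$. Every element of $\J(L)$ has exactly two
orientations, and $\sigma$ is an order-reversing involution of $P(L)$
that exchanges them. The next lemma is the key step.

\begin{lemma}\label{L:Key}
Let $x$ be an orientation of $p$, let $p\DD q$, and suppose that
$q\in K_x$. Then exactly one orientation $y$ of $q$ is comparable with
$x$. It satisfies $x\tr y$, and $y=q^+$ if $q$ is prime.
\end{lemma}

\begin{proof}
Let $p\leq q\vee r$ be a minimal nontrivial join-cover. By
Proposition~\ref{P:Sides}, $K_x=N_p(q)$ and $I_x=N_p(r)$. Thus $r\in I_x$
and $q\notin I_x$; the latter implies $I_x\subseteq N_q$. We first find
an orientation $y$ of $q$ such that
\begin{equation}\label{Eq:Key}
x\utr y\quad\text{and}\quad r\notin K_y.
\end{equation}
If $q$ is prime, then $y=q^+$ will do.

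Otherwise, take a nontrivial join-cover $q\leq b_0\vee b_1$. By
Lemma~\ref{L:Ident}(iv), we may assume that
\[
p\leq b_0\vee r\quad\text{and}\quad q\leq p\vee b_0.
\]
Put $y=\seq{N_q(b_1),N_q(b_0)}$. Since $q\leq p\vee b_0\leq r\vee b_0$,
neither $p$ nor $r$ belongs to $K_y$. The ideal $I_x$ is contained in
$N_q=I_y\cup K_y$, and $r\in I_x\setminus K_y$. So $I_x\subseteq I_y$ by
\eqref{Eq:Union}. As $p\notin K_y$, the ideal $K_y$ is contained in
$N_p=I_x\cup K_x$. Moreover, $b_0\in K_y\setminus I_x$, so
$K_y\subseteq K_x$ by \eqref{Eq:Union}. This proves \eqref{Eq:Key}.

We have $x\neq y$ because $p\neq q$. The other orientation
$\sigma y=\seq{K_y,I_y}$ of $q$ is not above $x$, since
$r\in I_x\setminus K_y$, and it is not below $x$, since
$q\in K_x\setminus I_y$.
\end{proof}

If $e(x)\DD q$, then $q$ belongs to exactly one of $I_x$ and $K_x$, by
Proposition~\ref{P:Sides}. Applying Lemma~\ref{L:Key} to $x$ or to
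$\sigma x$, we obtain the following.

\begin{corollary}\label{C:Key}
Let $x\in P(L)$ and $e(x)\DD q$. Exactly one orientation of $q$, denoted
by $x\cdot q$, is comparable with $x$, and
$(\sigma x)\cdot q=\sigma(x\cdot q)$. Furthermore:
\begin{enumerate}
\item if $q\in K_x$, then $x\tr x\cdot q$, and $x\cdot q=q^+$ in case $q$
is prime;
\item if $q\in I_x$, then $x\cdot q\tr x$, and $x\cdot q=q^-$ in case $q$
is prime.
\end{enumerate}
\end{corollary}

\section{Representations inside the poset of orientations}\label{S:Poset}

\begin{definition}
Let $L\in\SUB$ be dually algebraic. A subset $Q$ of $P(L)$ is
\emph{saturated} if it contains at least one orientation of each element
of $\J(L)$, and $x\cdot q\in Q$ whenever $x\in Q$ and $e(x)\DD q$.
\end{definition}

\begin{proposition}\label{P:Emb}
Let $L\in\SUB$ be dually algebraic and let $Q\subseteq P(L)$ be
saturated. Then the rule $\varphi(a)=\setm{x\in Q}{e(x)\leq a}$ defines a
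$\seq{0,1}$-lattice embedding of $L$ into $\Co(Q)$.
\end{proposition}

\begin{proof}
The set $\varphi(a)$ is the intersection of the lower subset
$\setm{x\in Q}{a\notin I_x}$ and the upper subset
$\setm{x\in Q}{a\notin K_x}$ of $Q$, so it is convex. Clearly $\varphi$
preserves meets and bounds. It is one-to-one because $e$ maps $Q$ onto
$\J(L)$ and every element of $L$ is a join of elements of $\J(L)$.

Let $x\in\varphi(a\vee b)$ lie outside $\varphi(a)\cup\varphi(b)$. By
Lemma~\ref{L:Covers}, there is a minimal nontrivial join-cover
$e(x)\leq q\vee r$ with $q\leq a$ and $r\leq b$. By
Proposition~\ref{P:Sides}, one of $q$, $r$ belongs to $I_x$ and the other
to $K_x$. By Corollary~\ref{C:Key}, $x$ lies between $x\cdot q$ and
$x\cdot r$. As $Q$ is saturated, these points belong to $\varphi(a)$ and
$\varphi(b)$, respectively. Hence $x\in\varphi(a)\vee\varphi(b)$, and
$\varphi$ preserves joins.
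\end{proof}

\begin{corollary}\label{C:Emb}
Every $L\in\SUB$ has an embedding into some $\Co(P)$ that preserves the
existing bounds. If $L$ is finite, one can arrange that $|P|=2|\J(L)|$.
\end{corollary}

\begin{proof}
For dually algebraic $L$, take $Q=P(L)$ in Proposition~\ref{P:Emb}. In
general, first embed $L$ into its filter lattice, as in the proof of
\cite[Theorem~6.7]{SW1}. That lattice is dually algebraic and satisfies
the identities of $L$, and the embedding preserves the existing bounds.
\end{proof}

For finite $L\in\SUB$, let $\mu(L)$ be the least size of a poset $T$ such
that $L$ embeds into $\Co(T)$. We now show that Proposition~\ref{P:Emb}
always provides a representation of this size.

\begin{theorem}\label{T:Opt}
For every finite $L\in\SUB$, the number $\mu(L)$ is the least size of a
saturated subset of $P(L)$. In particular,
$|\J(L)|\leq\mu(L)\leq2|\J(L)|$.
\end{theorem}

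\begin{proof}
In view of Proposition~\ref{P:Emb} and Lemma~\ref{L:Bounds}, it suffices
to take a $\seq{0,1}$-embedding $\psi\colon L\to\Co(T)$ and to map a
subset of $T$ onto a saturated subset of $P(L)$. For $t\in T$, let
$\eps(t)$ be the least $a\in L$ with $t\in\psi(a)$, and put
\[
I_t=\setm{a\in L}{t\notin\dnw\psi(a)},\qquad
K_t=\setm{a\in L}{t\notin\upw\psi(a)}.
\]
By \eqref{Eq:UpDown}, these are ideals. Their union is
$\setm{a}{\eps(t)\nleq a}$, and $t\utr u$ implies $I_t\subseteq I_u$ and
$K_t\supseteq K_u$.

Put $T_0=\setm{t\in T}{\eps(t)\in\J(L)}$. Let $t\in T_0$ and $p=\eps(t)$.
If $p$ is nonprime, then by \eqref{Eq:Union} and maximality each side of
$p$ equals $I_t$ or $K_t$. So $\pi(t)=\seq{I_t,K_t}$ is an orientation of
$p$. If $p$ is prime, then by \eqref{Eq:Union} at least one of $I_t$,
$K_t$ equals $N_p$. We put $\pi(t)=p^+$ if $I_t=N_p$, and $\pi(t)=p^-$
otherwise. Let us verify that $\pi[T_0]$ is saturated.

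If $p\in\J(L)$ has lower cover $p_*$, then every
$t\in\psi(p)\setminus\psi(p_*)$ satisfies $\eps(t)=p$. So $\pi[T_0]$
contains an orientation of $p$.

Now let $t\in T_0$ and let $\eps(t)\leq q\vee r$ be a minimal nontrivial
join-cover. Note that $r\in N_q$. The point $t$ lies strictly between
some $u\in\psi(q)$ and $v\in\psi(r)$. Hence $\eps(t)\leq\eps(u)\vee r$
with $\eps(u)\leq q$, and minimality gives $\eps(u)=q$. It remains to see
that $\pi(u)$ is comparable with $\pi(t)$, for then
$\pi(t)\cdot q=\pi(u)$. This is clear if $q$ is nonprime, so let $q$ be
prime. If $v\tr t\tr u$, then $r\notin K_u$, so $I_u=N_q$ and
$\pi(u)=q^+$; from $I_t\subseteq I_u$ we get $\pi(t)\utr q^+$. If
$u\tr t\tr v$, then $r\notin I_u$, so $\pi(u)=q^-$; from
$K_t\subseteq K_u\subseteq N_q$ we get $q^-\utr\pi(t)$.
\end{proof}

\section{Mirrors and lower bounds}\label{S:Mirrors}

A \emph{mirror} of a poset $T$ is an order-reversing involution $\sigma$
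of $T$ all of whose orbits are convex. We denote by $\Co(T)^\sigma$ the
set of $\sigma$-invariant convex subsets of $T$. The lattice of
\cite[Example~8.2]{SW1} has this form. In fact, so does every finite
atomistic lattice in $\SUB$.

\begin{proposition}\label{P:Mirror}
If $\sigma$ is a mirror of a finite poset $T$, then $\Co(T)^\sigma$ is an
atomistic sublattice of $\Co(T)$, whose atoms are the orbits of $\sigma$.
Every finite atomistic lattice in $\SUB$ is isomorphic to such a lattice.
\end{proposition}

\begin{proof}
The map $\sigma$ induces an automorphism of $\Co(T)$, whose fixed points
form a sublattice. The orbits belong to this sublattice, and each of its
members is a union of orbits. This proves the first assertion.

Let $L\in\SUB$ be finite and atomistic, and let
$\varphi\colon L\to\Co(P(L))$ be the embedding of
Proposition~\ref{P:Emb}. Its values are $\sigma$-invariant. The orbits of
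$\sigma$ are the sets $\varphi(p)$, for $p$ an atom, so they are convex.
An invariant convex set is the union, and hence the join, of the orbits
that it contains. So it belongs to the range of $\varphi$.
\end{proof}

In both examples below, $T$ has two points $a_0$, $a_1$ for each element
$a$ of an index set, $\sigma$ exchanges $a_0$ and $a_1$, and
$\bar a=\set{a_0,a_1}$. For $n=6$, the first lattice is that of
\cite[Example~8.2]{SW1}, and the alternation argument in the proof is
close to \cite[Lemma~10.2]{SW1}.

\begin{example}\label{Ex:Large}
For every $n\geq6$, there is a finite atomistic lattice $L_n\in\SUB$ with
$n$ atoms such that $\mu(L_n)=2n$.
\end{example}

\begin{proof}
Take disjoint sets $V$ and $C$ with $|V|=n-3$ and $|C|=3$. Let
$\chi\colon V\cup C\to C$ be the identity on $C$ and map $V$ onto $C$. We
use $V\cup C$ as index set, and we let the strict ordering of $T$ consist
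of the relations
\begin{align*}
&c_0\tr v_0\ \text{ and }\ v_1\tr c_1,&&\text{for }v\in V\text{ and }c=\chi(v),\\
&a_0\tr b_1,&&\text{for }a,b\in V\cup C\text{ with }\chi(a)\neq\chi(b).
\end{align*}
This relation is transitive and is reversed by $\sigma$. The orbits are
antichains, so $\sigma$ is a mirror. Put $L_n=\Co(T)^\sigma$. If
$v,w\in V$ and $c=\chi(v)\neq\chi(w)$, then $c_0\tr v_0\tr w_1$ and
$w_0\tr v_1\tr c_1$, so
\begin{equation}\label{Eq:vwc}
\bar v\leq\bar w\vee\bar c.
\end{equation}

Let $\psi\colon L_n\to\Co(R)$ be a $\seq{0,1}$-embedding. The $n$ sets
$X_a=\psi(\bar a)$ are nonempty, convex, and pairwise disjoint. By
Lemma~\ref{L:Bounds} and Corollary~\ref{C:Emb}, it is enough to prove
that each of them has at least two points.

For $v\in V$, call a point $t\in X_v$ \emph{high} if
$t\in\dnw X_{\chi(v)}$, and \emph{low} if $t\in\upw X_{\chi(v)}$. It
cannot be both, as $t\notin X_{\chi(v)}$. Let $w\in V$ with
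$\chi(w)\neq\chi(v)$. By \eqref{Eq:vwc}, $t$ lies strictly between a
point of $X_{\chi(v)}$ and a point $u\in X_w$. So $t$ is either high or
low, and if it is high, then $u\tr t$. In that case $u$ must be low.
Indeed, if $u$ were high, the same reasoning with $v$ and $w$ exchanged
would give a point of $X_v$ below $u$, whence $u\in X_v$ by convexity.
Thus if $X_v$ has a high point, then $X_w$ has a low one. Dually, if
$X_v$ has a low point, then $X_w$ has a high one.

Given $v\in V$, choose $w,w'\in V$ such that $\chi(v)$, $\chi(w)$,
$\chi(w')$ are distinct. Passing from $v$ to $w$, to $w'$, and back to
$v$ changes the type three times. Hence $X_v$ has both a high point $t$
and a low point $t'$, and $|X_v|\geq2$. Finally, there are
$z,z'\in X_{\chi(v)}$ with $t\tr z$ and $z'\tr t'$. If $z=z'$, then
$z\in X_v$ by convexity, which is impossible. So $|X_{\chi(v)}|\geq2$,
and every element of $C$ has the form $\chi(v)$.
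\end{proof}

\begin{example}\label{Ex:Five}
There is a finite atomistic lattice $L_5\in\SUB$ with five atoms such
that $\mu(L_5)\geq6$.
\end{example}

\begin{proof}
Use the index set $\set{a,b,c,p,q}$, and let $T$ be the poset whose
maximal chains are
\begin{align*}
&a_0\tr p_1\tr b_1,&&a_0\tr p_1\tr c_1,&&b_0\tr q_1\tr c_1,\\
&b_0\tr p_0\tr a_1,&&c_0\tr p_0\tr a_1,&&c_0\tr q_0\tr b_1.
\end{align*}
Again $\sigma$ reverses the ordering and its orbits are antichains. In
$L_5=\Co(T)^\sigma$ we have
\[
\bar p\leq\bar a\vee\bar b,\qquad\bar p\leq\bar a\vee\bar c,\qquad
\bar q\leq\bar b\vee\bar c,\qquad
\bar b\nleq\bar p\vee\bar c,\qquad\bar c\nleq\bar p\vee\bar b,
\]
the last two because $b_1$ and $c_1$ are maximal in $T$.

Suppose that $L_5$ has a $\seq{0,1}$-embedding into $\Co(R)$ with
$|R|\leq5$. The atoms are then sent to five distinct singletons, whose
points we call $a$, $b$, $c$, $p$, $q$. By the first two relations we may
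assume, after dualizing $R$ if necessary, that $a\tr p\tr b$ and
$p\tr c$. By the third, $b$ and $c$ are comparable. So $p\tr b\tr c$ or
$p\tr c\tr b$, which contradicts one of the last two relations.
\end{proof}

\section{The exact bound}\label{S:Exact}

It remains to find small saturated sets when there are at most five
join-irreducible elements. In the three lemmas below, $L$ is a finite
lattice in $\SUB$.

\begin{lemma}\label{L:Primes}
If $x$ is an orientation of a nonprime element, then each of the sets
$K_x\setminus I_x$ and $I_x\setminus K_x$ contains a prime element.
\end{lemma}

\begin{proof}
Among the orientations $y$ of nonprime elements such that $x\utr y$,
choose a maximal one. Take a minimal nontrivial join-cover of $e(y)$. One
of its two members, say $s$, belongs to $K_y\setminus I_y$, and hence to
$K_x\setminus I_x$. Since $y\tr y\cdot s$, the maximality of $y$ implies
that $s$ is prime. For the other set, replace $x$ by $\sigma x$.
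\end{proof}

\begin{lemma}\label{L:Few}
If $\J(L)$ has at most one nonprime element, or at most two prime
elements, then $\mu(L)=|\J(L)|$.
\end{lemma}

\begin{proof}
By Theorem~\ref{T:Opt}, we need a saturated set with exactly one
orientation of each element of $\J(L)$. If all these elements are prime,
any choice works. If $p$ is the only nonprime element, take an
orientation $x$ of $p$, the points $x\cdot q$ for $p\DD q$, and one
orientation of each remaining element.

Suppose now that there is a nonprime element and that there are at most
two primes. By Lemma~\ref{L:Primes}, there are exactly two primes $s$ and
$t$, and for every orientation $x$ of a nonprime element, one of them
lies in $K_x\setminus I_x$ and the other in $I_x\setminus K_x$. Let $Q$
consist of $s^+$, $t^-$, and the orientations $x$ of nonprime elements
that satisfy the equivalent conditions $s\in K_x$ and $t\in I_x$. Then
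$Q$ contains exactly one orientation of each element of $\J(L)$.

Let $x\in Q$, let $e(x)\DD q$, and put $y=x\cdot q$. Suppose that
$q\in K_x$. Then $x\tr y$, so $t\in I_x\subseteq I_y$. If $q$ is
nonprime, this means that $y\in Q$. If $q$ is prime, then $y=q^+$, and
$q\neq t$ since $q\notin I_y$; so $y=s^+\in Q$. If instead $q\in I_x$,
then $s\in K_x\subseteq K_y$, and the dual argument gives $y\in Q$.
\end{proof}

\begin{lemma}\label{L:Five}
If $\J(L)$ consists of two nonprime and three prime elements, then
$\mu(L)\leq6$.
\end{lemma}

\begin{proof}
Let $p$ and $q$ be the nonprime elements. Given orientations $x$ of $p$
and $y$ of $q$, call a prime $s$ a \emph{conflict} if $p\DD s$, $q\DD s$,
and $x\cdot s\neq y\cdot s$. We shall choose $x$ and $y$ with at most one
conflict, and in such a way that they are comparable if $p\DD q$ or
$q\DD p$. The latter condition ensures that $x\cdot q=y$ and $y\cdot p=x$
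whenever these expressions are defined. We then obtain a saturated set
with at most six points by taking $x$, $y$, all defined points $x\cdot s$
and $y\cdot s$ with $s$ prime, and one orientation of each prime not yet
represented.

\smallskip
\noindent\textbf{Case 1.} Neither $p\DD q$ nor $q\DD p$. Take any $x$ and
$y$. As $(\sigma y)\cdot s=\sigma(y\cdot s)$, no prime is a conflict for
both $\seq{x,y}$ and $\seq{x,\sigma y}$. There are three primes, so one
of these pairs has at most one conflict.

\smallskip
\noindent\textbf{Case 2.} One of the two relations holds, say $p\DD q$.
Choose $x$ with $q\in K_x$ and put $y=x\cdot q$, so that $x\tr y$. By
Lemma~\ref{L:Primes}, there are primes $s\in K_y\setminus I_y$ and
$t\in I_x$. Then $s\in K_x\cap K_y$ and $t\in I_x\cap I_y$. In particular
$s\neq t$, and by Corollary~\ref{C:Key} neither of them is a conflict.
\end{proof}

Recall that $\xi(n)$ is the largest value of $\mu(L)$ for finite
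$L\in\SUB$ with $|\J(L)|=n$. We are ready to prove the sharp form of
\cite[Theorem~6.7]{SW1}.

\begin{theorem}\label{T:Main}
For every positive integer $n$,
\[
\xi(n)=\begin{cases}
n&\text{if }n\leq4,\\
6&\text{if }n=5,\\
2n&\text{if }n\geq6.
\end{cases}
\]
For a finite lattice $L$ with $n$ join-irreducible elements, the
following conditions are equivalent:
\begin{enumerate}
\item $L$ embeds into $\Co(P)$ for some poset $P$;
\item $L$ satisfies \St, \Ud, and \Bo;
\item $L$ has a $\seq{0,1}$-embedding into $\Co(Q)$ for a poset $Q$ with
$|Q|\leq\xi(n)$.
\end{enumerate}
For every $n$, the bound in \textup{(iii)} is attained by an atomistic
lattice.
\end{theorem}

\begin{proof}
Let $L\in\SUB$ be finite with $|\J(L)|=n$. By Corollary~\ref{C:Emb},
$\mu(L)\leq2n$. If $n\leq4$, then Lemma~\ref{L:Few} applies, so
$\mu(L)=n$. If $n=5$, then Lemma~\ref{L:Few} or Lemma~\ref{L:Five}
applies, so $\mu(L)\leq6$. These bounds are attained by the Boolean
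lattice $\two^n$ for $n\leq4$, by Example~\ref{Ex:Five} for $n=5$, and by
Example~\ref{Ex:Large} for $n\geq6$. This determines $\xi(n)$, and with
Lemma~\ref{L:Bounds} it proves (ii)$\Rightarrow$(iii). The implication
(iii)$\Rightarrow$(i) is trivial, and (i)$\Rightarrow$(ii) was recalled
in Section~\ref{S:Basic}.
\end{proof}

\section{Finite embeddability and the universal theory of $\SUB$}
\label{S:FEP}

It is shown in \cite[Section~11]{SW1}, by passing to finite subposets,
that an identity valid in all finite $\Co(P)$ is valid in $\SUB$. Passing
to a subposet may destroy the premises of a quasi-identity, so we pass to
a finite quotient, ordered as in \eqref{Eq:Order}. This is an instance of
the filtration method of modal and tense logic, for which see
\cite[Section~2.3]{BRV}.

\begin{theorem}\label{T:FEP}
Let $\Sigma$ be a finite subset, with $m$ elements, of a lattice
$L\in\SUB$. Then there are a poset $R$ with $|R|\leq4^m$ and a one-to-one
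map $f\colon\Sigma\to\Co(R)$ such that, for all $a,b\in\Sigma$,
\begin{align*}
f(a\wedge b)&=f(a)\cap f(b)&&\text{if }a\wedge b\in\Sigma,\\
f(a\vee b)&=f(a)\vee f(b)&&\text{if }a\vee b\in\Sigma.
\end{align*}
\end{theorem}

\begin{proof}
By Corollary~\ref{C:Emb}, we may assume that $L=\Co(T)$. For $t\in T$,
put
\[
\rho(t)=\bigl\langle\setm{X\in\Sigma}{t\notin\dnw X},\
\setm{X\in\Sigma}{t\notin\upw X}\bigr\rangle.
\]
Order $R=\rho[T]$ by inclusion in the first coordinate and reverse
inclusion in the second. Then $|R|\leq4^m$, and $\rho$ is
order-preserving. For $X\in\Sigma$, put
\[
f(X)=\setm{\seq{I,K}\in R}{X\notin I\text{ and }X\notin K}.
\]
This is the intersection of a lower and an upper subset of $R$, so it is
convex. Moreover, $\rho^{-1}[f(X)]=\dnw X\cap\upw X=X$. Since $\rho$ is
onto, it follows that $f(X)=\rho[X]$, that $f$ is an order-embedding, and
that $f$ preserves the meets in question.

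Let $X$, $Y$, and $X\vee Y$ belong to $\Sigma$. The convex set
$f(X\vee Y)$ contains $f(X)$ and $f(Y)$, and hence their join.
Conversely, each $t\in X\vee Y$ lies between two points of $X\cup Y$, so
$\rho(t)$ lies between two points of $f(X)\cup f(Y)$.
\end{proof}

\begin{corollary}\label{C:Univ}
Let $\theta$ be a universal sentence of lattice theory in which $m$
distinct terms occur, subterms included. Then $\theta$ holds in $\SUB$
if{f} it holds in $\Co(R)$ for every poset $R$ with $|R|\leq4^m$.
\end{corollary}

\begin{proof}
Suppose that $\theta$ fails in $L\in\SUB$ under some assignment. Let
$\Sigma$ be the set of values of the $m$ terms, and take $f$ as in
Theorem~\ref{T:FEP}. Compose the assignment with $f$. By induction, the
new value of each of the $m$ terms is the image under $f$ of its old
value. As $f$ is one-to-one, every equation occurring in $\theta$ keeps
its truth value. So $\theta$ fails in $\Co(R)$. The converse holds
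because $\Co(R)\in\SUB$.
\end{proof}

Quasi-identities are universal sentences, and the criterion of
Corollary~\ref{C:Univ} can be checked effectively. This answers
Problems~1 and~2 of \cite{SW1}.

\begin{corollary}\label{C:QV}
The finite lattices of the form $\Co(R)$ generate $\SUB$ as a
quasivariety. The class of all lattices $\Co(P)$ has the same universal
theory as $\SUB$, and this theory is decidable.
\end{corollary}

\section{Functorial representations}\label{S:Functor}

Problem~4 of \cite{SW1} asks whether the representation can be given by a
functor, and whether that functor can be idempotent. We regard $\SUB$ as
a category, with all lattice homomorphisms as morphisms, and we make the
question precise as follows.

\begin{definition}\label{D:Functor}
A \emph{functorial representation} consists of a functor
$F\colon\SUB\to\SUB$, each of whose values is isomorphic to some
$\Co(P)$, and a natural family of embeddings $\eta_L\colon L\to F(L)$.
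There are two canonical maps from $F(L)$ to $F(F(L))$, namely
$\eta_{F(L)}$ and $F(\eta_L)$. The representation is \emph{idempotent} if
the first is an isomorphism for all $L$, or the second is an isomorphism
for all $L$.
\end{definition}

\subsection{Existence}
By a \emph{tense algebra} we mean a Boolean algebra with two unary
operations $\upw$ and $\dnw$ that satisfy
\[
\upw0=0,\qquad\upw(b\vee c)=\upw b\vee\upw c,\qquad
b\leq\upw b=\upw\upw b,\qquad\upw\neg\dnw b\leq\neg b,
\]
together with the laws obtained by exchanging the two arrows. These
algebras form a variety. The power set $\Pow(U)$ of a preordered set $U$
is an example. Its members $X$ with $X=\dnw X\cap\upw X$ form a lattice
$\Co(U)$, with join given by \eqref{Eq:Join}, which is isomorphic to the
lattice of convex subsets of the poset associated with $U$. Every
homomorphism of tense algebras $\Pow(U)\to\Pow(U')$ restricts to a
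lattice homomorphism $\Co(U)\to\Co(U')$.

For a tense algebra $B$, preorder the set $\Ult B$ of its ultrafilters by
letting $u\utr v$ if{f} $\upw b\in v$ for all $b\in u$. This is
equivalent to requiring $\dnw b\in u$ for all $b\in v$. Indeed, if
$u\utr v$ and $\dnw b\notin u$, then $\upw\neg\dnw b\in v$, so
$b\notin v$; the converse is symmetric. Put
$\widehat b=\setm{u\in\Ult B}{b\in u}$. The next lemma is a standard part
of J\'onsson-Tarski duality (see \cite{JT} and \cite[Chapter~5]{BRV}); we
include its short proof.

\begin{lemma}\label{L:JT}
Let $h\colon B\to B'$ be a homomorphism of tense algebras.
\begin{enumerate}
\item The map $b\mapsto\widehat b$ embeds the tense algebra $B$ into
$\Pow(\Ult B)$.
\item The rule $h_*(X)=\setm{u'\in\Ult B'}{h^{-1}[u']\in X}$ defines a
homomorphism of tense algebras $\Pow(\Ult B)\to\Pow(\Ult B')$, and
$h_*(\widehat b)=\widehat{h(b)}$ for all $b\in B$.
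\end{enumerate}
\end{lemma}

\begin{proof}
By Stone duality and symmetry, only the preservation of $\upw$ needs
proof. Let $v$ be an ultrafilter of a tense algebra, and let $G$ be a
nonempty meet-closed subset such that $\upw c\in v$ for all $c\in G$. The
nonempty ideal $\setm{c}{\upw c\notin v}$ is disjoint from the filter
generated by $G$, and hence from some ultrafilter containing $G$. That
ultrafilter lies below $v$.

(i) The inclusion $\upw\widehat b\subseteq\widehat{\upw b}$ holds by
definition. The reverse inclusion is the case $G=\set{b}$ of the
observation just made.

(ii) The map $u'\mapsto h^{-1}[u']$ is order-preserving, so
$\upw h_*(X)\subseteq h_*(\upw X)$. Conversely, let $u\in X$ and
$v'\in\Ult B'$ with $u\utr h^{-1}[v']$. Taking $G=h[u]$, we find
$u'\utr v'$ with $h[u]\subseteq u'$. Then $h^{-1}[u']=u$, so
$v'\in\upw h_*(X)$.
\end{proof}

\begin{theorem}\label{T:Functor}
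There exists a functorial representation.
\end{theorem}

\begin{proof}
For $L\in\SUB$, let $B(L)$ be the tense algebra presented by generators
$[a]$, for $a\in L$, and relations
\[
[a\wedge b]=[a]\wedge[b],\qquad
[a\vee b]=\dnw([a]\vee[b])\wedge\upw([a]\vee[b]).
\]
A lattice homomorphism $f\colon L\to L'$ induces a homomorphism $B(f)$
with $[a]\mapsto[f(a)]$, and this makes $B$ a functor. By
Corollary~\ref{C:Emb}, there is an embedding $\psi\colon L\to\Co(P)$. The
sets $\psi(a)$ satisfy the defining relations in $\Pow(P)$, so the
generators $[a]$ are pairwise distinct.

Put $F(L)=\Co(\Ult B(L))$, let $F(f)$ be the restriction of $B(f)_*$, and
put $\eta_L(a)=\widehat{[a]}$. By Lemma~\ref{L:JT}(i), the defining
relations say that each $\eta_L(a)$ is convex (take $a=b$) and that
$\eta_L$ is a lattice homomorphism. It is one-to-one since the generators
are distinct. By Lemma~\ref{L:JT}(ii), each $F(f)$ is a lattice
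homomorphism and $\eta$ is natural. Clearly $F$ preserves identities and
composition.
\end{proof}

\subsection{Failure of idempotence}

\begin{lemma}\label{L:Images}
Let $P$ be a poset.
\begin{enumerate}
\item If $|P|\geq2$, then $\Co(P)$ has a homomorphism onto $\two^2$.
\item $\Co(P)$ has no homomorphism onto a three-element chain.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every maximal proper ideal $M$ of $\Co(P)$ is a prime ideal. Indeed,
if $X,Y\notin M$, there is $Z\in M$ with $Z\vee X=Z\vee Y=P$. By
join-semidistributivity, $Z\vee(X\cap Y)=P$, so $X\cap Y\notin M$. Now
partition $P$ into a nonempty lower subset and a nonempty upper subset.
Each of the two belongs to a maximal proper ideal, and no proper ideal
contains both. So there are two incomparable prime ideals. The
characteristic functions of their complements define a homomorphism onto
$\two^2$.

(ii) Let $h$ be such a homomorphism, and let $h(X)$ be the middle element
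of the chain. The convex sets $Y=P\setminus\dnw X$ and
$Z=P\setminus\upw X$ are disjoint from $X$, so $h(Y)=h(Z)=0$. But
$X\cup Y\cup Z=P$, so $h(X)=h(P)=1$, a contradiction.
\end{proof}

\begin{theorem}\label{T:NoIdem}
Let $\seq{F,\eta}$ be a functorial representation.
\begin{enumerate}
\item If $L\in\SUB$ has at least three elements, then $\eta_L$ is not
surjective.
\item If $L$ is the three-element chain, then $F(\eta_L)$ is not
surjective.
\end{enumerate}
In particular, no functorial representation is idempotent.
\end{theorem}

\begin{proof}
Let $M$ be the lattice of convex subsets of the chain $0\tr1\tr2$. Define
$\seq{0,1}$-homomorphisms $f,g\colon\two^2\to M$ by
\[
f(1,0)=g(1,0)=\set{2},\qquad f(0,1)=\set{0},\qquad g(0,1)=\set{0,1}.
\]
They agree exactly on the chain $E=\set{(0,0),(1,0),(1,1)}$.

(i) Suppose that $\eta_L$ is an isomorphism. By Lemma~\ref{L:Images}(i),
there is a surjective homomorphism $h\colon L\to\two^2$. Put
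$H=h^{-1}[E]$, let $j\colon H\to L$ be the inclusion, and put
$k=\eta_L^{-1}F(j)$. As $fhj=ghj$, naturality gives
\[
\eta_Mfhk=F(fhj)=F(ghj)=\eta_Mghk.
\]
Since $\eta_M$ is one-to-one, $hk$ takes its values in $E$. Naturality
also gives $k\eta_H=j$, so $hk$ maps $F(H)$ onto $E$. This contradicts
Lemma~\ref{L:Images}(ii).

(ii) By Lemma~\ref{L:Images}(i), there is a surjective homomorphism
$h\colon F(L)\to\two^2$. The range of $h\eta_L$ is a chain, so after
exchanging the coordinates if necessary, it is contained in $E$. Then
$fh\eta_L=gh\eta_L$, and hence $F(fh)F(\eta_L)=F(gh)F(\eta_L)$. If
$F(\eta_L)$ were surjective, we would get $F(fh)=F(gh)$. By naturality,
$\eta_Mfh=\eta_Mgh$, so $f=g$, a contradiction.

For the last assertion, let $L$ be the three-element chain, and apply (i)
to $F(L)$ and (ii) to $L$.
\end{proof}

\section{Open problems}\label{S:Problems}

Theorem~\ref{T:Opt} reduces the computation of $\mu(L)$ to a minimization
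over subsets of a set with $2|\J(L)|$ elements.

\begin{problem}
How hard is it to compute $\mu(L)$ from the operation tables of a finite
lattice $L\in\SUB$?
\end{problem}

Corollary~\ref{C:Univ} bounds the size of a smallest poset refuting a
universal sentence by an exponential function of the length of the
sentence.

\begin{problem}
Is an exponential bound necessary? What is the complexity of the
universal theory of $\SUB$?
\end{problem}

The proof of Theorem~\ref{T:Functor} gives no control over the size of
$F(L)$ for finite $L$, and Theorem~\ref{T:NoIdem} concerns only the
canonical maps.

\begin{problem}
Is there a functorial representation that sends finite lattices to finite
lattices? Is there one for which $F(F(L))$ and $F(L)$ are always
isomorphic as abstract lattices?
\end{problem}

\begin{thebibliography}{9}

\bibitem{BB}
G.~Birkhoff and M.\,K.~Bennett,
\emph{The convexity lattice of a poset},
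Order \textbf{2} (1985), 223--242.

\bibitem{BRV}
P.~Blackburn, M.~de~Rijke, and Y.~Venema,
\emph{Modal Logic},
Cambridge Tracts in Theoretical Computer Science \textbf{53},
Cambridge University Press, 2001.

\bibitem{JT}
B.~J\'onsson and A.~Tarski,
\emph{Boolean algebras with operators. Part~I},
Amer. J. Math. \textbf{73} (1951), 891--939.

\bibitem{SW1}
M.~Semenova and F.~Wehrung,
\emph{Sublattices of lattices of order-convex sets, I. The main
representation theorem},
J. Algebra \textbf{277} (2004), 825--860. Statement numbers refer to
arXiv:math/0501341.

\bibitem{SW2}
M.~Semenova and F.~Wehrung,
\emph{Sublattices of lattices of order-convex sets, II. Posets of finite
length},
Internat. J. Algebra Comput. \textbf{13} (2003), 543--564;
arXiv:math/0501340.

\bibitem{SW3}
M.~Semenova and F.~Wehrung,
\emph{Sublattices of lattices of order-convex sets, III. The case of
totally ordered sets},
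Internat. J. Algebra Comput. \textbf{14} (2004), 357--387;
arXiv:math/0501339.

\bibitem{SZ}
M.~Semenova and A.~Zamojska-Dzienio,
\emph{On lattices embeddable into lattices of order-convex sets. Case of
trees},
Internat. J. Algebra Comput. \textbf{17} (2007), 1667--1712.

\end{thebibliography}

\end{document}
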